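\documentclass[11pt]{article}
\usepackage{amsmath,amscd,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dif}{\mathcal{D}\mathrm{iff}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cHH}{\widehat{\mathrm{HH}}}
\newcommand{\cHC}{\widehat{\mathrm{HC}}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\hoch}{\widehat{\mathrm{hoch}}}
\newcommand{\dhoch}{\widetilde{\mathrm{hoch}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\htr}{\widehat{\mathrm{tr}}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\hstr}{\widehat{\mathrm{str}}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title{Parametrices and the Feigin-Losev-Shoikhet functional}
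\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\E$ be a holomorphic vector bundle on a connected compact complex manifold $X$ of dimension $n$. An extension of the Feigin-Losev-Shoikhet trace to the completed Hochschild homology $\cHH_0(\dif(\E))\simeq\coh^{2n}(X,\C)$ defines a functional $I_\E$ on $\coh^{2n}(X,\C)$. The main theorem of Ramadoss \cite{Ram} says that $I_\E$ does not depend on $\E$.

This note gives a short proof, including the construction of the extension. A parametrix of $\db$ supported near the diagonal replaces all heat kernel estimates. The construction also repairs the definition in \cite{Ram}, whose formula does not vanish on boundaries. The same argument gives $I_\E=\int_X$ for all $X$ and $\E$, as well as the theorem of \cite{Ram} on cyclic homology.
\end{abstract}

\section{Introduction}

Fix a connected compact complex manifold $X$ of dimension $n$. For a holomorphic vector bundle $\E$ on $X$, write $\dif(\E)$ for its sheaf of holomorphic differential operators, and put
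$$\dif^\bullet(\E)=\Omega^{0,\bullet}_X\otimes_{\OO_X}\dif(\E),\qquad \Diff^\bullet(\E)=\Gamma(X,\dif^\bullet(\E)).$$
The dg-algebra $\Diff^\bullet(\E)$ acts on the Dolbeault complex of $\E$. From this action, Feigin, Losev and Shoikhet \cite{FLS} obtain a functional $\tr$ on $\HH_0(\Diff^\bullet(\E))$. Its value on a global holomorphic differential operator $D$ is the supertrace of $D$ on $\coh^\bullet(X,\E)$.

We use the completed Hochschild homology of \cite{Ram}. It comes with a natural map $\vartheta$ and an isomorphism $\beta_\E$,
$$\HH_0(\Diff^\bullet(\E))\xrightarrow{\ \vartheta\ }\cHH_0(\dif(\E))\xrightarrow{\ \beta_\E\ }\coh^{2n}(X,\C).$$
The plan of \cite{FLS} is to extend $\tr$ to a functional $\htr$ on the completed homology and to identify
$$I_\E=\htr\circ\beta_\E^{-1}.$$
They deduce $I_\E=\int_X$ from the Riemann-Roch theorem when $\chi(\E)\neq0$, and they conjecture this equality for every $\E$.

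The difficulty lies in constructing $\htr$, and the construction in \cite{Ram} needs a repair: the formula given there does not descend to homology. We therefore construct $\htr$ afresh (Definition 3), keeping the same homology group and the same $\beta_\E$. All statements below refer to this functional. Section 4.3 gives a counterexample to the original formula and explains in what sense the repair is forced.

\begin{thm}
The functional $\htr$ extends the trace of \cite{FLS}, that is, $\htr\circ\vartheta=\tr$.
\end{thm}

The next statement is the main theorem of \cite{Ram}.

\begin{thm}
For all holomorphic vector bundles $\E$ and $\G$ on $X$, one has $I_\E=I_\G$.
\end{thm}

Our proof shows that $I_\E$ does not depend on $X$ either. Write $[D]=\beta_\E\vartheta(D)$. The isomorphisms $\beta_\E$ can all be rescaled by a constant depending on $n$, which has no effect on Theorem 2. We fix this constant by requiring $\int_{\PP^n}[\id_\OO]=1$. This agrees with the convention $[\id_\E]=(\mathrm{ch}(\E)\,\mathrm{td}(T_X))_{2n}$ of \cite{FLS} and \cite{Ram}.

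\begin{cor}
$I_\E=\int_X$ for every $X$ and $\E$. In particular, the supertrace of a global holomorphic differential operator $D$ on $\coh^\bullet(X,\E)$ is $\int_X[D]$.
\end{cor}

There are analogous functionals $\htr_{2i}$ on the completed cyclic homology
$$\cHC_{-2i}(\dif(\E))\simeq\bigoplus_{k=0}^{i}\coh^{2n-2k}(X,\C).$$
Let $I_{\E,2i,2k}$ be the restriction of $\htr_{2i}$ to $\coh^{2n-2k}(X,\C)$. We also recover Theorem 3 of \cite{Ram}.

\begin{thm}
For every $i\geq0$, the functional $I_{\E,2i,0}$ equals $I_\E$, and $I_{\E,2i,2k}$ vanishes for $0<k\leq i$.
\end{thm}

The earlier arguments use the heat kernel. In \cite{Ram}, the extension rests on a long case-by-case estimate of iterated heat kernel integrals. Corollary 1 is stated in the sequel \cite{Ram2}, which relies on that estimate and on heat kernels on noncompact manifolds. Engeli and Felder \cite{EnFe} prove the supertrace formula independently, using short-time heat asymptotics and a \v Cech argument on a triangulation. They also find an explicit form representing $[D]$, which we do not attempt. A related index theorem for $\mathcal D$-modules is in \cite{S-S}.

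Here no estimates or asymptotic expansions are needed. Multiplication by a parametrix gives a homotopy from the identity of the Hochschild complex to a chain map $T$. Modulo smoothing operators, $T$ shortens chains, so a high power of $T$ can be followed by the ordinary supertrace. When the parametrix is supported near the diagonal, the result depends only on the germ of the chain along the diagonal. This defines $\htr$ and shows that it can be computed in a ball, where every bundle is trivial.

Several ingredients are borrowed. Deforming an endomorphism to a smoothing one by a parametrix goes back to Atiyah and Bott \cite{AB}. Parametrices supported near the diagonal are used by Connes and Moscovici \cite{CM} and by Teleman \cite{Tel2}. Localizing Hochschild chains by explicit homotopies is an idea of Teleman \cite{Tel}. The comparison of a bundle with a direct summand is from \cite{Ram}. The reduction to a ball, followed by normalization on a single manifold, is from \cite{Ram2}. What this note adds is the cocycle of Section 3.3, its localization, and its comparison with $\tr$.

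\subsection{Outline of this note}

Section 2 fixes notation. Section 3 constructs $\htr$ and proves Theorem 1. Section 4 describes $\beta_\E$ and proves Theorem 2 and Corollary 1. Section 5 proves Theorem 3.

Apart from textbook material, we quote only the two results needed to state the theorems: the algebraic construction of $\tr$ (Fact 1) and Brylinski's local computation (Fact 2). No result of \cite{Ram}, \cite{Ram2} or \cite{EnFe} is used.

\medskip
\noindent\textbf{Note:} Differentials have degree $+1$, commutators are graded, and total complexes are direct sums. Vector bundles are holomorphic and of positive rank.

\section{Basic facts about Hochschild chains and parametrices}

\subsection{The Hochschild complex of a dg-algebra}

Let $(A,\delta)$ be a dg-algebra over $\C$, possibly without unit. Its Hochschild complex is $C(A)=\bigoplus_{k\geq1}A[1]^{\otimes k}[-1]$. We call $k$ the \emph{length}, and write $C_{\leq m}(A)$ for the chains of length at most $m$. For $a=a_1\otimes\dots\otimes a_k$, put $s_j=\sum_{i<j}(|a_i|+1)$. For a homogeneous linear map $f:A\to A$, define
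\begin{align*}
f_j(a)&=(-1)^{|f|s_j}\,a_1\otimes\dots\otimes f(a_j)\otimes\dots\otimes a_k,\\
\tau(a)&=(-1)^{(|a_k|+1)s_k}\,a_k\otimes a_1\otimes\dots\otimes a_{k-1},\\
\mu(a)&=(-1)^{|a_1|+1}\,a_1a_2\otimes a_3\otimes\dots\otimes a_k,
\end{align*}
with $\mu=0$ in length one. The differential in length $k$ is
$$d=\sum_{j=1}^k\delta_j+b,\qquad b=\sum_{j=0}^{k-1}\tau^j\mu\,\tau^{-j}.$$
Thus $b$ lowers length by one, and $b(a_1\otimes a_2)=\pm[a_1,a_2]$. We have $[f_i,g_j]=0$ for $i\neq j$, and $\sum_jf_j$ commutes with $\tau$. The image of $1-\tau$ is a subcomplex \cite[Section 2.1]{Loday}, and it is zero in length one. The quotient by this subcomplex is Connes' complex $C^\lambda(A)$.

\subsection{Parametrices}

Let $M$ be a complex manifold of dimension $n$, not necessarily compact, with a vector bundle $\E$. An \emph{operator} will mean a properly supported pseudodifferential operator on $\E$-valued $(0,\bullet)$-forms. Operators are graded by their effect on the degree of forms.

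We use the following standard facts \cite[Section 18.1]{Hor}. Operators form an algebra. They and their transposes act continuously on smooth sections, and their kernels are smooth off the diagonal. The \emph{smoothing} operators, those with smooth kernel, form an ideal. Elliptic operators are invertible modulo this ideal.

Let $\Psi$ be the ideal of operators with compactly supported kernel. It is a dg-algebra with $\delta=[\db,\,\cdot\,]$. Let $J\subset\Psi$ consist of its smoothing elements. The supertrace $\str$ on $J$ is the integral of the pointwise supertrace of the kernel over the diagonal. It satisfies
\begin{equation}\label{comm}
\str[P,a]=0\qquad\text{for every operator $P$ and every $a\in J$.}
\end{equation}

\noindent{\it Definition 1:} A \emph{parametrix} is an operator $Q$ of degree $-1$ such that
$$R=1-[\db,Q]$$
is smoothing. Fix a distance inducing the topology of $M$. We call $Q$ \emph{$\epsilon$-local} if its kernel is supported where $\mathrm{dist}(x,y)\leq\epsilon$. The kernel of $R$ is then supported there too.

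\medskip
Parametrices exist. Choose Hermitian metrics, and let $G$ be an inverse of degree $0$ of the Laplacian $\Delta=[\db,\db^*]$ modulo smoothing operators. Then $G$ commutes with $\db$ modulo smoothing operators, so $\db^*G$ is a parametrix. Multiplying its kernel by a smooth function equal to $1$ near the diagonal changes it by a smoothing operator. Hence there is a parametrix supported in any given neighbourhood of the diagonal.

\section{A linear functional on the completed Hochschild homology}

\subsection{The cocycle of [FLS]}

On the compact manifold $X$, let $\Pi\in J$ be the projection onto harmonic forms. Let $h=\int_0^\infty\db^*e^{-t\Delta}dt$, which is $\db^*$ composed with the Green operator. Hodge theory gives
$$[\db,h]=1-\Pi,\qquad h\Pi=\Pi h=0,\qquad \db\,\Pi=\Pi\,\db=0.$$

\noindent{\it Fact 1} \cite[Sections 2.3, 2.4 and 3.1]{FLS}: For any dg-algebra of endomorphisms of the Dolbeault complex, the maps
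$$\mathcal F_k(a_1\otimes\dots\otimes a_k)=\pm\,\Pi a_1ha_2h\cdots ha_k\Pi$$
form an $A_\infty$-morphism to the endomorphisms of the space of harmonic forms. The signs depend only on the degrees, and the sign is $+$ for $k=1$. The functional given in length $k$ by
\begin{equation}\label{fls}
\tr=\sum_{j=0}^{k-1}\str\circ\mathcal F_k\circ\tau^j
\end{equation}
satisfies $\tr\circ d=0$.

\medskip
This is a purely algebraic statement, an instance of homotopy transfer. We apply it to $\Psi$, which contains $\Diff^\bullet(\E)$. It is clear from \eqref{fls} that $\tr\circ(1-\tau)=0$.

\subsection{Completed chains}

Return to an arbitrary $M$. Put $A=\Gamma_c(M,\dif^\bullet(\E))\subset\Psi$ and
$$\overline C=\bigoplus_{k\geq1}\Gamma_c(M^k,\dif^\bullet(\E^{\boxtimes k}))[k-1].$$
The elements of $A$ of order at most $p$ are the compactly supported smooth sections of a bundle $V_p$ of finite rank. The length $k$ part of $\overline C$ is the union over $p$ of the spaces of test sections $\Gamma_c(M^k,V_p^{\boxtimes k})$. Continuity will always refer to these spaces, in each of which the algebraic tensors are dense. The maps $\tau$ and $d$ extend continuously from $C(A)$ to $\overline C$. Indeed, $\tau$ permutes the variables, $\delta_j$ differentiates coefficients, and $\mu$ differentiates coefficients and then restricts to $x_1=x_2$. The same formulas define the differentials below.

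\medskip
\noindent{\it Definition 2} (as in \cite{Ram}): Let $\hoch(\E)$ be the complex of sheaves associated with
$$U\mapsto\bigoplus_{k\geq1}\Gamma(U^k,\dif(\E^{\boxtimes k}))[k-1].$$
Define $\dhoch(\E)$ in the same way with $\dif^\bullet$ in place of $\dif$. For $M=X$, set $\cHH_i(\dif(\E))=\mathbb H^i(X,\hoch(\E))$.

\medskip
Put $\widetilde C=\widetilde C(M,\E)=\Gamma_c(M,\dhoch(\E))$. By the Dolbeault lemma and the filtration by length, $\hoch(\E)\to\dhoch(\E)$ is a quasi-isomorphism. The terms of $\dhoch(\E)$ are modules over the smooth functions, acting in the first variable, so they are $\Gamma_c$-acyclic. As $\Gamma_c$ has finite cohomological dimension,
\begin{equation}\label{hyper}
\coh^i(\widetilde C(M,\E))=\mathbb H^i_c(M,\hoch(\E)).
\end{equation}

The length $k$ part of $\dhoch(\E)$ is the sheaf of germs of $\dif^\bullet(\E^{\boxtimes k})$ along the diagonal $M\subset M^k$. Using a partition of unity, we get
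$$\widetilde C=\overline C/\mathcal N,$$
where $\mathcal N$ consists of the chains vanishing near these diagonals. For $M=X$, the composite $C(A)\to\overline C\to\widetilde C$ induces the map $\vartheta$. We write $\widetilde C^\lambda=\widetilde C/(1-\tau)\widetilde C$.

\subsection{The cocycle of a parametrix}

Let $C(\Psi,J)\subset C(\Psi)$ be the subcomplex spanned by the tensors with at least one factor in $J$. Define $\sigma:C(\Psi,J)\to\C$ to be $\str$ in length one and zero in all other lengths. By \eqref{comm}, we have $\sigma d=0$ on $C(\Psi,J)$.

Let $Q$ be a parametrix. Let $Q$ and $R$ act on $\Psi$ by left multiplication. On chains of length $k$, put
$$L=\frac1k\sum_{j=1}^kQ_j,\qquad \rho=\frac1k\sum_{j=1}^kR_j.$$
Since $\delta(Qa)+Q\delta(a)=a-Ra$, we have $[\sum_j\delta_j,L]=1-\rho$. Therefore
\begin{equation}\label{T}
T:=1-[d,L]=\rho-[b,L].
\end{equation}
The first expression shows that $T$ is a chain map and that
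\begin{equation}\label{Tm}
1-T^m=[d,L_m],\qquad\text{where } L_m=L(1+T+\dots+T^{m-1}).
\end{equation}
The maps $d$ and $L$ preserve $C(\Psi,J)$, each $C_{\leq m}(\Psi)$, and the image of $1-\tau$. Hence so do $T$ and $L_m$. Primes will denote the same objects for a second parametrix $Q'$.

\begin{lem}
{\rm(i)} $T^m$ maps $C_{\leq m}(\Psi)$ into $C(\Psi,J)$. The functional
$$\varphi_{Q,m}=\sigma T^m:C_{\leq m}(\Psi)\to\C$$
satisfies $\varphi_{Q,m}\,d=0$ and $\varphi_{Q,m}(1-\tau)=0$.

{\rm(ii)} Let $m\leq m'$. On $C_{\leq m}(\Psi)$, the functional $\eta=\sigma\,(T'^{m'}L_m-L'_{m'}T^m)$ satisfies
$$\varphi_{Q',m'}-\varphi_{Q,m}=\eta\,d,\qquad \eta\,(1-\tau)=0.$$
\end{lem}

\begin{proof}
The map $[b,L]$ lowers length, so $[b,L]^m=0$ on $C_{\leq m}(\Psi)$. Every other term in the expansion of $(\rho-[b,L])^m$ contains $\rho$, whose image lies in $C(\Psi,J)$. This proves the first assertion, and then $\sigma T^md=\sigma dT^m=0$.

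By \eqref{Tm},
$$T'^{m'}-T^m=T'^{m'}(1-T^m)-(1-T'^{m'})T^m=[d,\;T'^{m'}L_m-L'_{m'}T^m].$$
The second entry of the commutator maps $C_{\leq m}(\Psi)$ into $C(\Psi,J)$, where $\sigma d=0$. Applying $\sigma$ gives the first identity in (ii).

Both functionals kill the image of $1-\tau$, because all the maps involved preserve that image and it is zero in length one.
\end{proof}

\subsection{Extending the supertrace}

\begin{lem}
The functionals $\varphi_{Q,m}$ and $\eta$ extend continuously from $C_{\leq m}(A)$ to $\overline C_{\leq m}$, and the identities of Lemma 1 hold there. If $Q$ and $Q'$ are $\epsilon$-local, the length $k$ parts of these extensions are supported in
$$\{(x_1,\dots,x_k)\in M^k:\ \mathrm{diam}\{x_1,\dots,x_k\}\leq(m+m')\epsilon\}.$$
\end{lem}

\begin{proof}
Expand using the right side of \eqref{T}, and discard the vanishing powers of $[b,L]$ and $[b,L']$ as above. On $a_1\otimes\dots\otimes a_k$, each functional becomes a finite linear combination of expressions
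\begin{equation}\label{word}
\str\,(P_1a_{\pi(1)}P_2a_{\pi(2)}\cdots P_ka_{\pi(k)}),
\end{equation}
with coefficients depending only on the degrees of the $a_j$. Here $\pi$ is a permutation, and each $P_j$ is a possibly empty product of the operators $Q,R,Q',R'$. There are at most $m+m'$ such factors in all, and at least one of them is $R$ or $R'$.

Choose one smoothing factor and let $r(x,y)$ be its kernel. The kernel of the whole product is obtained from $r$ by applying the factors on its left in $x$, and the transposes of the factors on its right in $y$. So \eqref{word} is continuous in each $a_j\in\Gamma_c(M,V_p)$. By the Schwartz kernel theorem, it extends continuously to $\Gamma_c(M^k,V_p^{\boxtimes k})$. By density, the extensions for different $p$ agree and the identities of Lemma 1 persist.

Finally, the $a_j$ are differential operators, and each other factor enlarges supports by at most $\epsilon$. So the product in \eqref{word} is zero unless there are points $x_j\in\mathrm{supp}\,a_j$ forming a set of diameter at most $(m+m')\epsilon$.
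\end{proof}

\begin{prop}
Let $c\in\overline C_{\leq m}$ represent a $0$-cycle of $\widetilde C^\lambda$. For small $\epsilon$, the number $\varphi_{Q,m}(c)$ is the same for all $\epsilon$-local parametrices $Q$. It depends only on the class of $c$, and defines a linear functional
$$\hstr:\coh^0(\widetilde C^\lambda)\to\C.$$
\end{prop}

\begin{proof}
Write $dc=v+(1-\tau)w$, where $v\in\mathcal N$ and both $v$ and $w$ have length at most $m$. For $m'\geq m$, Lemmas 1 and 2 give
$$\varphi_{Q',m'}(c)-\varphi_{Q,m}(c)=\eta(v).$$
The support of $v$ is compact and misses the diagonals. By Lemma 2, $\eta(v)=0$ when $Q$ and $Q'$ are $\epsilon$-local and $\epsilon$ is small. So the value is independent of $Q$ and of $m$. It is independent of the distance, since a parametrix can be $\epsilon$-local for two distances at once.

The value is linear in $c$. It vanishes on $\mathcal N$ by the support statement of Lemma 2. It vanishes on $d\overline C$ and on $(1-\tau)\overline C$ by the identities of Lemma 1(i), with $m$ large.
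\end{proof}

\noindent{\it Definition 3:} The functional $\htr=\htr_{M,\E}$ is the composite of $\coh^0(\widetilde C)\to\coh^0(\widetilde C^\lambda)$ with $\hstr$. For $M=X$, its domain is $\cHH_0(\dif(\E))$ by \eqref{hyper}.

\subsection{Proof of Theorem 1}

We prove slightly more: for $M=X$,
\begin{equation}\label{ext}
\hstr(c)=\tr(c)\qquad\text{whenever $c\in C(A)$ represents a $0$-cycle of $C^\lambda(A)$.}
\end{equation}

\begin{proof}
Consider the dg-subalgebra $\Psi_0=\Pi\Psi\Pi\subset J$. The retraction $a\mapsto\Pi a\Pi$ is homotopic to the identity of $\Psi$ by the homotopy $a\mapsto ha+(-1)^{|a|}\Pi ah$. So $\Psi_0\to\Psi$ is a quasi-isomorphism. Tensor powers and coinvariants of finite groups preserve quasi-isomorphisms over $\C$. Filtering by length, we see that $C^\lambda(\Psi_0)\to C^\lambda(\Psi)$ is a quasi-isomorphism. Hence
$$c=c_0+de+(1-\tau)w$$
with $e,w\in C(\Psi)$, $c_0\in C(\Psi_0)$ and $dc_0\in(1-\tau)C(\Psi_0)$.

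Since $h\Psi_0=0$, the maps $\mathcal F_k$ with $k\geq2$ vanish on $C(\Psi_0)$. By Fact 1,
$$\tr(c)=\tr(c_0)=\sigma(c_0).$$
On the other hand, for large $m$ and any $Q$, Lemma 1 and \eqref{Tm} give
$$\varphi_{Q,m}(c)=\varphi_{Q,m}(c_0)=\sigma(c_0)-\sigma(dL_mc_0)-\sigma(L_mdc_0).$$
The second term vanishes because $L_mc_0\in C(\Psi,J)$. The third vanishes because $L_mdc_0$ lies in the image of $1-\tau$.
\end{proof}

\subsection{The locality lemma}

Let $U\subset M$ be open, and suppose that $\E|_U=\E'\oplus\E''$. Extending differential operators by zero, both on $\E''$ and outside $U$, gives a chain map $\iota:\widetilde C(U,\E')\to\widetilde C(M,\E)$.

\begin{lem}
$\htr_{M,\E}\circ\iota_*=\htr_{U,\E'}$.
\end{lem}

\begin{proof}
It suffices to treat the cases $U=M$ and $\E'=\E|_U$ separately. In the first case, use a parametrix $Q'\oplus Q''$ for $\E$. The inclusion of the algebra $\Psi$ of $\E'$ into that of $\E$ then commutes with $d$, $L$ and $\sigma$.

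In the second case, represent a cycle by a chain $c$ supported in the powers of a compact set $Z\subset U$. Let $Z'\subset U$ be a compact neighbourhood of $Z$, and let $Q$ be an $\epsilon$-local parametrix on $M$. Restrict its kernel to $U\times U$, and multiply by a properly supported smooth function equal to $1$ near the diagonal and near $Z'\times Z'$. This gives an $\epsilon$-local parametrix $Q_U$ on $U$. For small $\epsilon$, and for $a_j$ supported near $Z$, the expressions \eqref{word} involve the kernels only on $Z'\times Z'$. So $\varphi_{Q,m}(c)=\varphi_{Q_U,m}(c)$.
\end{proof}

\section{Comparison with the cohomology of $X$}

\subsection{The isomorphism $\beta_\E$}

\noindent{\it Fact 2} (Brylinski \cite{Bryl}; see also \cite[Section 5.2]{BNT}): On a complex manifold $M$ of dimension $n$, the only nonzero cohomology sheaf of $\hoch(\OO_M)$ lies in degree $-2n$. It is isomorphic to the constant sheaf $\underline\C$, compatibly with holomorphic open embeddings.

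\medskip
A local trivialization of a bundle $\E$ of rank $r$ identifies the length $k$ part of $\hoch(\E)$ with that of $\hoch(\OO)$ tensored with $\mathrm M_r(\C)^{\otimes k}$. It therefore gives the generalized trace
$$\hoch(\E)\to\hoch(\OO),\qquad u_1\otimes\dots\otimes u_k\otimes\alpha\mapsto\mathrm{Tr}(u_1\cdots u_k)\,\alpha.$$
This is a quasi-isomorphism, by the Eilenberg-Zilber theorem and the isomorphism $\HH_\bullet(\mathrm M_r(\C))\simeq\C$ given by the trace \cite[Theorem 1.2.4]{Loday}.

The induced map on cohomology sheaves does not depend on the trivialization. Indeed, two trivializations of $\E$ give two generalized traces for $\E\oplus\OO$. Both are quasi-isomorphisms, and both are left inverse to the same inclusion $\hoch(\OO)\to\hoch(\E\oplus\OO)$. So they agree on cohomology, and so do their restrictions to $\hoch(\E)$.

Thus the only nonzero cohomology sheaf of $\hoch(\E)$ is $\underline\C$, in degree $-2n$. With \eqref{hyper}, this gives the isomorphism
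$$\beta_\E:\coh^0(\widetilde C(M,\E))\to\coh^{2n}_c(M,\C).$$
It commutes with extension by zero from open subsets. For $M=X$ it is the isomorphism used in \cite{Ram}.

\subsection{Proof of Theorem 2}

\begin{proof}
Choose a coordinate ball $j:U\hookrightarrow X$ on which $\E$ and $\G$ are trivial. Regard $\OO_U$ as the first summand of $\E|_U$. The generalized trace is left inverse to the resulting inclusion of chains, so the following diagram commutes.
$$\begin{CD}
\coh^0(\widetilde C(U,\OO_U)) @>{\iota_*}>> \cHH_0(\dif(\E))\\
@V{\beta_{\OO_U}}VV @VV{\beta_\E}V\\
\coh^{2n}_c(U,\C) @>{j_*}>> \coh^{2n}(X,\C)
\end{CD}$$
By Lemma 3,
\begin{equation}\label{ball}
I_\E\circ j_*=\htr_{U,\OO_U}\circ\beta_{\OO_U}^{-1}.
\end{equation}
The right side does not involve $\E$, and $j_*$ is an isomorphism because $X$ is connected. Hence $I_\E=I_\G$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Identify $U$ with the unit ball of $\C^n$. The right side of \eqref{ball} is then $\kappa_n\int_U$ for a constant $\kappa_n$ depending only on $n$. Since $j_*$ preserves integrals, $I_\E=\kappa_n\int_X$ for all $X$ and $\E$. Theorem 1 gives
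$$\kappa_n\int_{\PP^n}[\id_\OO]=\chi(\OO_{\PP^n})=1.$$
So the normalization chosen in the introduction is possible, and it makes $\kappa_n=1$. The supertrace formula now follows from Theorem 1.
\end{proof}

\subsection{Remarks on the definition of $\htr$}

These remarks are not used in the proofs.

\medskip
\noindent{\it Remark 1:} In \cite[Propositions 5 and 6]{Ram}, the value assigned to a completed $0$-cycle $c$ is $\str(\Pi c_1\Pi)$, where $c_1$ is the length one component of $c$. This is the length one part of our $\varphi_{h,m}$. It does not vanish on boundaries, as is already noted in \cite[Section 1]{FLS}.

For an example, take $X=\PP^1$ and $\E=\OO$, so that $\Pi$ is the projection onto the constants. Let $g\neq0$ be a smooth function with compact support in an affine chart, and put $g_z=\partial g/\partial z$. The boundary $c=d(g\otimes\overline{g_z}\,\partial_z)$ has $c_1=|g_z|^2$. So $\str(\Pi c_1\Pi)$ is the mean value of $|g_z|^2$, which is positive. The error lies in the proof of \cite[Proposition 3]{Ram}, where a large-time bound for the heat kernel is used down to time zero.

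Keeping all the terms of \eqref{fls} would not rescue Theorem 2. For $\E=\OO(-1)$ on $\PP^1$ we have $\Pi=0$. Any formula with a factor $\Pi$ in every term would give $I_{\OO(-1)}=0$, whereas every extension of $\tr$ has $I_\OO\neq0$. Cutting off the kernel of $h$ near the diagonal, as Definition 3 does, removes this obstruction.

\medskip
\noindent{\it Remark 2:} Our functional has both properties that \cite{Ram} asserts for its own: it extends $\tr$ (Theorem 1), and it is compatible with direct summands (Lemma 3). If $\vartheta\neq0$, for instance if $\chi(\E)\neq0$, then the first property alone determines $\htr$, because $\cHH_0(\dif(\E))$ is one-dimensional. If $X$ carries one such bundle, the two properties determine $\htr$ for all bundles on $X$. In general, Section 4.2 shows that any family of functionals which satisfies Lemma 3, and takes the value $1$ on the identity of $\OO_{\PP^n}$, agrees with ours for every $X$ and $\E$.

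\section{The completed cyclic homology}

\subsection{The functionals $\htr_{2i}$}

Tsygan's double complex has the Hochschild complex in columns $0,-2,-4,\dots$ and the bar complex in columns $-1,-3,\dots$. The horizontal map into each even column is $1-\tau$. The periodicity map $S$ deletes the columns $0$ and $-1$, and $\mathcal I$ is the inclusion of column $0$.

Let $\widehat{\mathrm{Cycl}}(\E)$ be the total complex built in this way from $\hoch(\E)$. By definition, $\cHC_{-2i}(\dif(\E))=\mathbb H^{-2i}(X,\widehat{\mathrm{Cycl}}(\E))$. As in \eqref{hyper}, this group is computed by the double complex built from $\widetilde C(X,\E)$.

Taking the component in column $-2i$ modulo the image of $1-\tau$ is a chain map to $\widetilde C^\lambda[2i]$. We define $\htr_{2i}$ by applying $\hstr$ to this component. The uncompleted cyclic functional of \cite{FLS} and \cite{Ram} is $\tr$ applied to the same component, so $\htr_{2i}$ extends it by \eqref{ext}. From the definition,
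\begin{equation}\label{S}
\htr_{2i}=\htr_0\circ S^i,\qquad \htr_0\circ\mathcal I=\htr.
\end{equation}

\subsection{Proof of Theorem 3}

\begin{proof}
We first describe the decomposition of $\cHC_{-2i}$; compare \cite[Section 5.2]{BNT}. Put $\mathcal C=\hoch(\E)$. The complex $\widehat{\mathrm{Cycl}}(\E)$ is quasi-isomorphic, compatibly with $S$ and $\mathcal I$, to $\bigoplus_{l\geq0}\mathcal C[2l]$ with differential $b+B$, where $B$ is Connes' operator \cite[Section 2.1]{Loday}.

Let $\mathcal C'\subset\mathcal C$ consist of the terms of degree less than $-2n$ together with the cycles of degree $-2n$. Since $B$ has degree $-1$, it preserves $\mathcal C'$. The quasi-isomorphisms
$$\mathcal C\longleftarrow\mathcal C'\longrightarrow\underline\C[2n]$$
commute with $B$, which acts as zero on the right. Hence $\widehat{\mathrm{Cycl}}(\E)\simeq\bigoplus_{l\geq0}\underline\C[2n+2l]$. Here $S$ lowers $l$ by one, and $\mathcal I$ is the inclusion of the summand $l=0$.

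Taking hypercohomology in degree $-2i$ and putting $k=i-l$ gives the decomposition in the introduction. In this decomposition $S^i$ kills the summands with $k>0$. On the summand with $k=0$ it equals $\mathcal I\circ\beta_\E^{-1}$. By \eqref{S}, $I_{\E,2i,2k}=0$ for $k>0$, and $I_{\E,2i,0}=\htr\circ\beta_\E^{-1}=I_\E$.
\end{proof}

\end{document}
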